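# Efficient Estimation and Standard Inference in Mis-Specified Models of Fractionally Integrated Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Suppose that the short run dynamics of a fractional model are mis-specified, and that the true memory parameter exceeds its pseudo-true value by $d^*$. For $d^*>1/4$, Gaussian quasi-likelihood estimators have non-Gaussian limits and can converge arbitrarily slowly. We show that this is a defect of those estimators and is not inherent in the problem. Projecting a penalized spectral estimate onto the model gives studentized estimates that are asymptotically standard normal uniformly in $d^*$. Non-Gaussian innovations, an unknown mean and non-stationarity are allowed. For analytic short run spectra, which include all ARFIMA processes, the rate is $\sqrt n$ up to logarithms for every $d^*<1/2$, and the estimator attains the local asymptotic minimax bound, constant included. For Sobolev spectra it is efficient when $d^*\le1/4$. When $d^*>1/4$ it attains the minimax rate and yields the asymptotically shortest one-sided confidence bounds.

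*Keywords*: Long memory, mis-specification, pseudo-true parameter, efficiency bound, penalized Whittle likelihood, uniform inference.

*MSC2020 subject classifications*: Primary 62M10, 62M15; Secondary 62G20.

## 1 Introduction

Let $\{y_t\}$ be a fractionally integrated process with spectral density
$$f_0(\lambda)=g_0(\lambda)\,(2\sin(\lambda/2))^{-2d_0},$$
and suppose that a parametric fractional model with the wrong form for $g_0$ is fitted to $n$ observations. Gaussian quasi-likelihood methods then estimate a pseudo-true parameter $\boldsymbol\eta_1$, which gives the best one-step predictor within the model. Write $d_1$ for its fractional index and $d^*=d_0-d_1<1/2$.

Following Yajima (1992), Chen and Deo (2006) showed for Gaussian long memory series that the frequency domain maximum likelihood (FML) estimator is $\sqrt n$-consistent only if $d^*<1/4$. For $d^*>1/4$ its error is of order $n^{2d^*-1}\log n$, and its limit is non-Gaussian and of rank one. Martin, Nadarajah and Poskitt (2020) report the same rates for the Whittle, time domain maximum likelihood and conditional sum of squares estimators. The open problems in their arXiv version include inference when the range of $d^*$ is unknown, an unknown mean, and non-stationarity.

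These results describe particular estimators. They leave open how accurately $\boldsymbol\eta_1$ can be estimated, and whether Gaussian inference about it is possible. We answer both questions for smooth $g_0$.

We first construct an estimator whose $t$-ratio is asymptotically standard normal, uniformly across $d^*=1/4$. The range of $d^*$ therefore need not be known. An unknown mean or a non-stationary $d_0$ carries no asymptotic cost.

Secondly, we obtain its variance in closed form. The orders of the error in estimating $d_1$ are as follows.

| | $d^*<1/4$ | $d^*=1/4$ | $1/4<d^*<1/2$ |
|---|---|---|---|
| FML | $n^{-1/2}$ | $n^{-1/2}(\log n)^{3/2}$ | $n^{2d^*-1}\log n$ |
| New, Sobolev order $s$ | $n^{-1/2}$ | $n^{-1/2}(\log n)^{3/2}$ | $n^{-1/2+(4d^*-1)/(4s)}\log n$ |
| New, analytic | $n^{-1/2}$ | $n^{-1/2}(\log\log n)^{3/2}$ | $n^{-1/2}(\log n)^{2d^*-1/2}\log\log n$ |

The leading example of Martin et al. has $d^*=0.3723$. There, up to logarithms, the error falls from $n^{-0.255}$ to $n^{-1/2}$.

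Thirdly, we prove lower bounds over all estimators and confidence bounds, with matching constants. For analytic $g_0$ and $d^*\ge1/4$, the Chen–Deo limits then imply that FML has asymptotic efficiency zero.

The closest earlier work is Dahlhaus and Wefelmeyer (1996), who developed efficiency theory for mis-specified time series models. That theory, like the theory for spectral functionals (Ginovyan, 1988; Ginovyan and Sahakyan, 2021), gives efficiency bounds at the rate $\sqrt n$. Such bounds require a square integrable influence function, which here means $d^*<1/4$. Optimal rates for the different parameter $d_0$ are given by Giraitis, Robinson and Samarov (1997) and Iouditsky, Moulines and Soulier (2001).

Several ingredients are borrowed. We use the fractional exponential expansion (Moulines and Soulier, 1999), penalized Whittle likelihood (Pawitan and O'Sullivan, 1994), projection of a spectral estimate onto a model (Taniguchi, 1987), and tapering and differencing (Dahlhaus, 1988; Hurvich and Chen, 2000). The hardest one-dimensional subproblem and the criterion for confidence bounds come from Donoho (1994) and Armstrong and Kolesár (2018). Peng (2001) used a similar idea, fitting the tail of a distribution, to obtain a Gaussian limit for a heavy-tailed mean.

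Section 2 defines the problem and the estimator, and Section 3 evaluates the variance. Section 4 gives the limit distributions and Section 5 the lower bounds. Section 6 concludes. All proofs are in Appendix A.

## 2 Estimation Under Mis-specification

### 2.1 The true process and the model

Unless limits are shown, integrals are over $(0,\pi]$, and $\|\cdot\|$ is the $L^2(0,\pi)$ norm. Put
$$\zeta(\lambda)=-2\log(2\sin(\lambda/2))=\sum_{j\ge1}\frac2j\cos j\lambda .$$
Fix one of two sequences of weights: the *analytic scale* $a_j=e^{aj}$ with $a>0$, or the *Sobolev scale* $a_j=j^s$ with $s>3/2$. Let $\mathbb H$ be the space of functions
$$\phi=d\,\zeta+\sum_{j\ge0}c_j\cos j\lambda\qquad\text{with}\qquad J(\phi)=\frac\pi2\sum_{j\ge1}a_j^2c_j^2<\infty. \tag{1}$$
We write $J(\phi,\psi)$ for the associated bilinear form.

The true data generating process (TDGP) has $\log f_0=d_0\zeta+\sum_jc_{0j}\cos j\lambda\in\mathbb H$. For a known integer $D\ge0$, its $D$th differences have the Wold representation
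$$x_t=\sum_{j\ge0}b_j\varepsilon_{t-j},\qquad b(\lambda)=\sum_{j\ge0}b_je^{-ij\lambda}=\sqrt{2\pi}\,(1-e^{-i\lambda})^{D-d_0}\exp\Big(\tfrac12\sum_{j\ge0}c_{0j}e^{-ij\lambda}\Big). \tag{2}$$
We observe $x_1,\dots,x_n$. The case $D=0$ is a stationary series with known mean. Taking $D\ge1$ allows an unknown polynomial trend of degree $D-1$ and any $d_0<D+1/2$. For $d_0\ge1/2$, $f_0$ is the pseudo-spectrum.

The model is $f_1(\boldsymbol\eta,\lambda)=g_1(\boldsymbol\beta,\lambda)(2\sin(\lambda/2))^{-2d}$, with $\boldsymbol\eta=(d,\boldsymbol\beta^\top)^\top$ in a compact set $\mathbb E$. For a positive function $f$ put
$$Q(\boldsymbol\eta;f)=\int\frac{f(\lambda)}{f_1(\boldsymbol\eta,\lambda)}\,d\lambda\in(0,\infty],\qquad \boldsymbol\eta_1(f)=\arg\min_{\boldsymbol\eta\in\mathbb E}Q(\boldsymbol\eta;f).$$
The pseudo-true parameter is $\boldsymbol\eta_1=\boldsymbol\eta_1(f_0)=(d_1,\boldsymbol\beta_1^\top)^\top$. For a constant $K\ge3$ we assume the following.

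**(A.1)** Given the past, $\varepsilon_t$ has mean $0$, variance $1$, and constant third and fourth moments, the fourth being at most $K$.

**(A.2)** $-K\le d_0\le D+1/2-1/K$, $|c_{00}|\le K$ and $J(\log f_0)\le K^2$.

**(A.3)** $\log g_1$ is three times continuously differentiable in $(\boldsymbol\beta,\lambda)$ for $\boldsymbol\eta$ in a neighbourhood of $\mathbb E$ and $0\le\lambda\le\pi$.

**(A.4)** $\boldsymbol\eta_1$ is at distance at least $1/K$ from the boundary of $\mathbb E$, $d^*\le1/2-1/K$, and $Q(\boldsymbol\eta;f_0)-Q(\boldsymbol\eta_1;f_0)\ge|\boldsymbol\eta-\boldsymbol\eta_1|^2/K$ on $\mathbb E$.

Assumption (A.4) is a uniform version of the usual requirement of a unique interior minimum with non-singular Hessian. Let $\mathcal P(K)$ be the class of TDGPs satisfying these assumptions for the given model.

An ARFIMA process of any order has $J(\log f_0)<\infty$ on every Sobolev scale. The same holds on the analytic scale if its autoregressive and moving average roots exceed $e^a$ in modulus.

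### 2.2 A projection estimator

Let $h:\mathbb R\to[0,1]$ be infinitely differentiable, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\rho=1/\log n$, put
$$h_t=h\Big(\frac t{\rho n}\Big)h\Big(\frac{n+1-t}{\rho n}\Big),\qquad H=\sum_th_t^2,\qquad I(\lambda)=\frac{\big|\sum_th_tx_te^{-it\lambda}\big|^2}{2\pi H\,(2\sin(\lambda/2))^{2D}}. \tag{3}$$
Let $\lambda_*=n^{-1/2}$ and $\mu=\gamma/n$, where $\gamma$ is either a positive constant or $1/\log n$. Define
$$\widehat\phi=\arg\min_{\phi\in\mathbb H}\Big\{\int_{\lambda_*}^\pi(\phi+Ie^{-\phi})\,d\lambda+\frac\mu2J(\phi)\Big\},\qquad\widehat f=e^{\widehat\phi},\qquad\widehat{\boldsymbol\eta}_1=\boldsymbol\eta_1(\widehat f\,). \tag{4}$$
The first step is a convex problem that does not involve the model. The second is a Whittle fit with $\widehat f$ in place of the periodogram. Both minimizers exist and are unique with probability tending to one. On the remaining event all estimates may be defined arbitrarily.

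When $d^*>1/4$, the classical score is dominated by a few periodogram ordinates near the origin. The estimator (4) ignores those ordinates and infers that part of the spectrum from the other frequencies.

## 3 The Asymptotic Variance

Let $\mathbf B$ be the Hessian of $Q(\cdot\,;f_0)$ at $\boldsymbol\eta_1$. The derivative of $\boldsymbol\eta_1$ with respect to $\log f_0$ is
$$\mathbf u(\lambda)=\mathbf B^{-1}\,\frac{\partial\log f_1(\boldsymbol\eta_1,\lambda)}{\partial\boldsymbol\eta}\,\frac{f_0(\lambda)}{f_1(\boldsymbol\eta_1,\lambda)},\qquad\int\mathbf u=0 .$$
It is not square integrable when $d^*\ge1/4$, so we regularize it. Make $\mathbb H$ a Hilbert space with the inner product
$$\langle\phi,\psi\rangle=\int\phi\psi+\mu J(\phi,\psi)$$
and norm $\|\cdot\|_\mu$. Define the *representer* $\mathbf v$ componentwise by $\langle\mathbf v,\phi\rangle=\int\mathbf u\phi$ for all $\phi\in\mathbb H$. Write $u$ and $v$ for the first components, and put
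$$\boldsymbol\Xi_n=\frac{2\pi}n\int\mathbf v\mathbf v^\top,\qquad\sigma_n^2=\frac{2\pi}n\|v\|^2 .$$
A hat on any of these quantities denotes evaluation at $\widehat f$ instead of $f_0$.

The representer is explicit. Let $u_j=(2/\pi)\int u\cos j\lambda$, define $v_j$ likewise, and put $t_j=(1+\mu a_j^2)^{-1}$. Taking $\phi=1$, $\cos j\lambda$ and $\zeta$ in the definition gives $\int v=0$ and
$$v_j=t_ju_j+(1-t_j)\frac\chi j,\qquad\chi=\frac{\sum_{j\ge1}(1-t_j)u_j/j}{\sum_{j\ge1}(1-t_j)/j^2}. \tag{5}$$
In the notation of (1), $v$ has $d=\chi/2$ and $c_j=t_j(u_j-\chi/j)$.

Define the effective dimension $p$ by $\mu a_p^2=1$. Thus $p=\log(1/\mu)/(2a)$ on the analytic scale and $p=\mu^{-1/(2s)}$ on the Sobolev scale. Put
$$r_n^2=\frac\Lambda n,\qquad\Lambda=\sum_{1\le j\le p}j^{4d^*-2}(1+\log j)^2 .$$
Setting $p=n$ in this formula would give the FML rates.

**Proposition 1.** *Uniformly over $\mathcal P(K)$, $\sigma_n\asymp r_n$. For a fixed TDGP, put $c_*=(\mathbf B^{-1})_{11}\,g_0(0)/g_1(\boldsymbol\beta_1,0)$.*

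*Case 1: If $d^*>1/4$, then*
$$n\sigma_n^2\sim16\,c_*^2\,\Gamma^2(1-2d^*)\sin^2(\pi d^*)\;G\;p^{4d^*-1}\log^2p .$$
*On the analytic scale $G=4d^{*2}/\{(4d^*-1)(1-2d^*)^2\}$. On the Sobolev scale, with $\nu=(4d^*-1)/(2s)$,*
$$G=\frac{\pi(1-\nu)}{2s}\Big\{\frac1{\sin\pi\nu}+\frac{\sin(\pi/(2s))}{\sin^2(\pi(1-2d^*)/(2s))}\Big\}.$$

*Case 2: If $d^*=1/4$, then $n\sigma_n^2\sim(8\pi/3)\,c_*^2\log^3p$.*

*Case 3: If $d^*<1/4$, then $n\sigma_n^2\to2\pi\|u\|^2$, the usual sandwich variance.*

*The ratio $q_n=\mu J(v)/\|v\|^2$ tends to $\nu/(1-\nu)$ in Case 1 on the Sobolev scale, and to $0$ in every other case.*

## 4 Asymptotic Distributions

One statement covers all three cases.

**Theorem 1.**

*(i) Uniformly over $\mathcal P(K)$, we have $|\widehat{\boldsymbol\eta}_1-\boldsymbol\eta_1|=O_p(r_n)$, $\widehat\sigma_n/\sigma_n\to1$ in probability, and*
$$\frac{\widehat d_1-d_1+\mu J(\log f_0,v)}{\widehat\sigma_n}\xrightarrow{D}N(0,1).$$

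*(ii) On the analytic scale, and on the Sobolev scale with $\gamma=1/\log n$,*
$$(\widehat d_1-d_1)/\widehat\sigma_n\xrightarrow{D}N(0,1)\quad\text{uniformly over }\mathcal P(K).$$
*On the Sobolev scale with constant $\gamma$, this convergence holds for each fixed TDGP.*

*(iii) On the analytic scale, $\widehat{\boldsymbol\Xi}_n^{-1/2}(\widehat{\boldsymbol\eta}_1-\boldsymbol\eta_1)\xrightarrow{D}N(\mathbf 0,\mathbf I)$. This holds uniformly over the members of $\mathcal P(K)$ for which the eigenvalues of $\int(\partial\log f_1/\partial\boldsymbol\eta)(\partial\log f_1/\partial\boldsymbol\eta)^\top$ at $\boldsymbol\eta_1$ are at least $1/K$.*

Part (ii) justifies ordinary $t$-intervals, and part (iii) justifies $\chi^2$ confidence regions for the whole vector. On the Sobolev scale the bias can also be bounded instead of removed. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

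**Corollary 1.** *For $R>0$ put*
$$\underline d=\widehat d_1-R\mu J(\widehat v)^{1/2}-z_\alpha\widehat\sigma_n .$$
*For every fixed $\phi_0\in\mathbb H$, we have $P(\underline d\le d_1)\ge1-\alpha-o(1)$ uniformly over the members of $\mathcal P(K)$ with $J(\log f_0-\phi_0)\le R^2$. The same is true of the corresponding upper bound.*

The centre $\phi_0$ need not be known.

## 5 Optimality

Fix a Gaussian TDGP in $\mathcal P(K)$ with spectrum $f_0$. In this section $\gamma$ is constant, and $\sigma_n$ and $d^*$ are evaluated at $f_0$. For $R>0$, let $\mathcal N_n(R)$ be the set of Gaussian TDGPs whose spectra $f$ satisfy
$$J(\log f-\log f_0)\le R^2,\qquad\|\log f-\log f_0\|^2\le n^{-1}\log n .$$
We show in the appendix that $\mathcal N_n(R)\subset\mathcal P(2K+R)$ for large $n$. The competing procedures $\widetilde d$ below are arbitrary functions of $x_1,\dots,x_n$, and may depend on $f_0$ and $R$.

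**Theorem 2.** *Suppose that the scale is analytic, with $d^*$ arbitrary, or that it is Sobolev and $d^*\le1/4$. Let $W\ge0$ be bounded, continuous, even and non-decreasing on $[0,\infty)$. Then for every $R>0$,*
$$\lim_{n\to\infty}\ \inf_{\widetilde d}\ \sup_{f\in\mathcal N_n(R)}E_f\,W\Big(\frac{\widetilde d-d_1(f)}{\sigma_n}\Big)=\int_{-\infty}^\infty W\,d\Phi ,$$
*and $\widehat d_1$ attains this limit. Under the conditions of Theorem 1(iii), the same holds for every fixed non-zero linear combination $\mathbf k^\top\boldsymbol\eta_1$, with $\mathbf k^\top\boldsymbol\Xi_n\mathbf k$ in place of $\sigma_n^2$.*

Since $\sigma_n$ does not depend on $D$, knowing the mean is of no asymptotic value.

In the remaining case, the worst-case bias and the standard deviation are of the same order. The exact constant can still be found for one-sided confidence bounds.

**Theorem 3.** *Suppose that the scale is Sobolev and $d^*>1/4$. Let $\alpha,\alpha'>0$ with $\alpha+\alpha'<1$, and put*
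$$z=z_\alpha+z_{\alpha'},\qquad\gamma=\frac{\pi z^2\nu}{2R^2(1-\nu)},\qquad\Delta_n=\frac{z\sigma_n}{1-\nu}.$$
*Let $0<x<1$, and take all extrema in $f$ over $\mathcal N_n(R)$.*

*(i) The bound $\underline d$ has asymptotic level $1-\alpha$ uniformly on $\mathcal N_n(R)$, and*
$$\liminf_n\inf_fP_f\big(d_1(f)-\underline d\le\Delta_n\big)\ge1-\alpha'.$$

*(ii) Every lower confidence bound $\widetilde d$ with asymptotic level $1-\alpha$ uniformly on $\mathcal N_n(R)$ satisfies*
$$\limsup_n\inf_fP_f\big(d_1(f)-\widetilde d\le x\Delta_n\big)<1-\alpha'.$$

*(iii) Every estimator $\widetilde d$ satisfies*
$$\liminf_n\sup_fP_f\big(|\widetilde d-d_1(f)|\ge x\Delta_n/2\big)\ge\Phi(-z/2).$$
*Hence $n^{-1/2+(4d^*-1)/(4s)}\log n$ is the minimax rate.*

The value of $d^*$ is needed only to tune $\gamma$ to a prescribed $\alpha'$. Every constant $\gamma$ gives a valid bound, and that bound is exactly optimal for one value of $\alpha'$.

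## 6 Discussion

When the short run spectrum is smooth, mis-specification does not rule out Gaussian inference. When it is analytic, mis-specification costs at most a logarithmic factor in the rate. The gain carries over to forecasting. If $\int\log g_1=0$, then $2Q(\boldsymbol\eta;f_0)$ is the one-step mean squared prediction error, so the fitted model has excess prediction error $O_p(r_n^2)$.

The results have several limits. First, the gain comes from the smoothness of $g_0$. Assumption (A.2) holds for every ARFIMA process, but it is stronger than the general conditions of Martin et al. Second, the smoothness scale is taken as given, and we do not treat its selection from the data. Third, the lower bounds are minimax over classes that contain Gaussian processes, and a particular non-Gaussian innovation law might permit a smaller constant. Fourth, in the setting of Theorem 3 we have not found the exact constant for point estimation. Finally, the analysis is asymptotic and we report no simulations. The formulae of Proposition 1 are approached slowly, so standard errors should be computed from (5).

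## A Proofs

To obtain uniformity we argue along an arbitrary sequence of members of $\mathcal P(K)$, with $n$ large. The positive constants $c$ and $C$ do not depend on the sequence. The symbol $L_n$ denotes a quantity of the form $C(\log n)^C$ that may change from line to line. For matrices, $\|\cdot\|_F$ and $\|\cdot\|_{op}$ are the Frobenius and operator norms.

Since $s>3/2$, on both scales
$$e_n:=p^{3/2}n^{-1/2}\le n^{-c}.$$
Put
$$\ell(\lambda)=1+\log(\pi/\lambda),\qquad\kappa=\max(2d^*,1/4),\qquad w(\lambda)=\lambda^{-\kappa}\ell(\lambda),\qquad w_j=w(1/j).$$
Then $1/4\le\kappa\le1-2/K$.

By (A.2), $\sum_jj|c_{0j}|\le C$, so $\log g_0$ and its derivative are bounded. By (A.3) and (A.4), the eigenvalues of $\mathbf B$ lie in $[2/K,C]$. These facts and the definitions give
$$|\mathbf u|+\lambda|\mathbf u'|\le Cw,\qquad\Lambda\asymp\sum_{j\le p}\frac{w_j^2}{j^2}\ge c\,\frac{w_p^2}p,\qquad\frac{w_p}p\to0 . \tag{6}$$
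Each component of $\mathbf u$ is in $L^q$ for some $q>1$, and $\zeta$ is in $L^{q'}$ for every finite $q'$. Parseval's formula therefore applies wherever it is used below.

### A.1 Preliminary lemmas

**Lemma A.1.** *If $\phi$ is as in (1) and $\|\phi\|_\mu\le1$, then $|c_0|\le C$, $|d|\le C\sqrt p$,*
$$|\phi(\lambda)|\le L_n\sqrt p\,\ell(\lambda)\qquad\text{and}\qquad|\phi'(\lambda)|\le C(\sqrt p/\lambda+p^{3/2}).$$

*Proof.* With $\phi_j=c_j+2d/j$,
$$\|\phi\|_\mu^2=\pi c_0^2+\frac\pi2\sum_{j\ge1}(\phi_j^2+\mu a_j^2c_j^2).$$
For $j\ge p$ the summand is at least $2d^2/j^2$, so $d^2\le Cp$.

For $j\le p$ use $|c_j|\le|\phi_j|+2|d|/j$. For $j>p$ use $\sum_{j>p}j^{2i}/(\mu a_j^2)\le Cp^{2i+1}$ for $i=0,1$. The Cauchy–Schwarz inequality then gives $\sum|c_j|\le L_n\sqrt p$ and $\sum j|c_j|\le Cp^{3/2}$. Finally, $|\zeta|\le C\ell$ and $|\zeta'|\le C/\lambda$. ∎

**Lemma A.2.** *Define $h_t$ and $H$ by (3) for any $0<\rho\le1/4$, and put $\mathcal K(\omega)=|\sum_th_te^{-it\omega}|^2/(2\pi H)$. If $0<\lambda\le\pi$ and $\rho n\lambda\ge n^{1/4}$, then*
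$$\int_{-\pi}^\pi\Big|\frac{b(\lambda+\omega)}{b(\lambda)}-1\Big|^2\mathcal K(\omega)\,d\omega\le\frac C{\rho n^2\lambda^2},\qquad\int_{-\pi}^\pi\Big|\frac{b(\lambda+\omega)}{b(\lambda)}\Big|^2\mathcal K(\omega)\,d\omega\le1+\frac{C\log n}{n\lambda}.$$

*Proof.* We have $H\ge n(1-2\rho)$, and $\mathcal K$ is even with total mass one. For $k\ge1$, the $k$th differences of $h_t$ have absolute sum at most $C_k(\rho n)^{1-k}$. Summation by parts gives, for every $k$ and $|\omega|\le\pi$,
$$\mathcal K(\omega)\le C_k\min\{n,\ n^{-1}\omega^{-2}(1+\rho n|\omega|)^{-k}\}.$$
Hence $\int_{-\pi}^\pi|\omega|\mathcal K\le Cn^{-1}\log n$ and $\int_{-\pi}^\pi\omega^2\mathcal K\le C/(\rho n^2)$.

By (2), $|b'/b|\le C/\lambda$ on $[\lambda/2,3\lambda/2]$. So $|b(\lambda+\omega)/b(\lambda)-1|\le C|\omega|/\lambda$ for $|\omega|\le\lambda/2$, and this range gives the stated bounds.

For $|\omega|>\lambda/2$, $\mathcal K$ is smaller than any power of $1/n$. Since $\int_{-\pi}^\pi|b|^2\le C$ and $|b(\lambda)|\ge n^{-C}$, that range is negligible. ∎

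Return to $\rho=1/\log n$, and put
$$I_\varepsilon(\lambda)=\frac1H\Big|\sum_th_t\varepsilon_te^{-it\lambda}\Big|^2,\qquad Z(\psi)=\int_{\lambda_*}^\pi\psi\,(I_\varepsilon-1).$$

**Lemma A.3.**

*(a) $E\int_{\lambda_*}^\pi|I/f_0-I_\varepsilon|\le L_n/n$.*

*(b) $EZ(\psi)^2\le Cn^{-1}\int_{\lambda_*}^\pi\psi^2$.*

*(c) If $\psi=\psi_n\in\mathbb H$ has $\int\psi=0$, $\|\psi\|=1$ and $\|\psi\|_\mu\le L_n$, then $\sqrt{n/(2\pi)}\,Z(\psi)\xrightarrow{D}N(0,1)$.*

*Proof.* (a) Put
$$X=\frac{\sum_th_tx_te^{-it\lambda}}{H^{1/2}b(\lambda)},\qquad Y=\frac{\sum_th_t\varepsilon_te^{-it\lambda}}{H^{1/2}} .$$
Then $I/f_0=|X|^2$, $I_\varepsilon=|Y|^2$ and $E|Y|^2=1$. By the spectral representation, $E|X-Y|^2$ is the first integral in Lemma A.2. The Cauchy–Schwarz inequality gives $E|I/f_0-I_\varepsilon|\le L_n/(n\lambda)$. Now integrate.

(b) By successive conditioning, (A.1) gives the $\varepsilon_t$ the same mixed moments of order at most four as independent variables. So for symmetric matrices $M$ and vectors $m$,
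$$\operatorname{Var}(\varepsilon^\top M\varepsilon)\le C\|M\|_F^2,\qquad E(m^\top\varepsilon)^4\le C|m|^4. \tag{7}$$
Put $k_j=\int_{\lambda_*}^\pi\psi\cos j\lambda$ and $M_{tt'}=h_th_{t'}k_{t-t'}/H$. Then $Z(\psi)=\varepsilon^\top M\varepsilon-\operatorname{tr}M$ and $\sum_{j\in\mathbb Z}k_j^2=\pi\int_{\lambda_*}^\pi\psi^2$. This proves (b).

(c) Lemma A.1 gives $\int_0^{\lambda_*}\psi^2\le L_np\lambda_*\to0$. Hence $k_0\to0$ and $\sum k_j^2\to\pi$. In particular the diagonal of $M$ contributes $o_p(n^{-1/2})$.

Integration by parts and Lemma A.1 give $|k_j|\le L_np^{3/2}/|j|$, so $\sum_{|j|>\rho n}k_j^2\le L_ne_n^2\to0$. For $|j|\le\rho n$ we have $\sum_th_t^2h_{t+j}^2=n(1+O(\rho))$. The off-diagonal part therefore has variance
$$\frac2{H^2}\sum_{j\ne0}k_j^2\sum_th_t^2h_{t+j}^2\sim\frac{2\pi}n .$$

Let $M_-$ be the strictly lower triangular part of $M$. Then
$$\|M_-\|_{op}\le H^{-1}\sum_{j=1}^n|k_j|\le L_ne_nn^{-1/2},\qquad\text{so}\qquad\|M_-\|_{op}^2\|M_-\|_F^2=o(n^{-2}).$$
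The off-diagonal part is the sum of the martingale differences $2\varepsilon_t(M_-\varepsilon)_t$. Their conditional variances sum to $4|M_-\varepsilon|^2$. By (7), both the variance of this sum and the sum of the fourth moments of the differences are at most $C\|M_-\|_{op}^2\|M_-\|_F^2$.

After scaling, the conditional variance thus tends to one in probability and Lyapunov's condition holds. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives (c). ∎

### A.2 Proof of Proposition 1

In Steps 1 and 2, $u=\mathbf k^\top\mathbf u$ and $v=\mathbf k^\top\mathbf v$ for any unit vector $\mathbf k$. Formula (5) applies to every such pair.

*Step 1: upper bounds.* Split the integral defining $u_j$ at $1/j$ and integrate by parts on $[1/j,\pi]$. By (6) this gives $|u_j|\le Cw_j/j$. From (5),
$$\|v\|_\mu^2=\frac\pi2\Big\{\sum_jt_ju_j^2+\chi^2\sum_j\frac{1-t_j}{j^2}\Big\},\qquad\mu J(v)=\frac\pi2\sum_jt_j(1-t_j)\Big(u_j-\frac\chi j\Big)^2. \tag{8}$$
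On both scales:

- for $j\le p$, we have $t_j\ge1/2$, $1-t_j\le C(j/p)^3$ and $w_j\le w_p$;
- for $j\ge p$, we have $1-t_j\ge1/2$, $t_j\le C(p/j)^3$ and $w_j\le w_p(j/p)^\kappa(1+\log(j/p))$.

It follows that $\sum(1-t_j)/j^2\asymp1/p$ and $\sum(1-t_j)|u_j|/j\le Cw_p/p$. Hence $|\chi|\le Cw_p$, and (8) gives
$$\|v\|_\mu^2\le C\Lambda,\qquad\mu J(v)\le C\frac{w_p^2}p,\qquad\|v\|^2=\frac\pi2\sum_{j\le p}u_j^2+O\Big(\frac{w_p^2}p\Big). \tag{9}$$
On the analytic scale $t_j(1-t_j)\le e^{-2a|j-p|}$ and $|u_j-\chi/j|\le C(1+|j-p|)w_p/p$. On that scale, therefore,
$$\mu J(v)\le Cw_p^2/p^2\to0 . \tag{10}$$

*Step 2: a general lower bound.* Put $\psi=\mathbf k^\top\mathbf B^{-1}\partial\log f_1(\boldsymbol\eta_1,\cdot)/\partial\boldsymbol\eta$, and suppose that $\|\psi\|\ge c$. This holds when $\mathbf k$ is the first coordinate vector, because then $\psi=(\mathbf B^{-1})_{11}\zeta+O(1)$. It holds for all $\mathbf k$ under the condition of Theorem 1(iii).

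We have $|\psi|\le C\ell$, and $f_0/f_1$ is bounded below outside any fixed neighbourhood of zero. Hence
$$\frac\pi2\sum_{j\ge1}u_j\psi_j=\int u\psi=\int\psi^2\frac{f_0}{f_1}\ge c .$$
The cosine coefficients of $\psi$ satisfy $|\psi_j|\le C/j$, so the terms with $j>p$ contribute $O(w_p/p)=o(1)$. By the Cauchy–Schwarz inequality, $\sum_{j\le p}u_j^2\ge c$.

If $d^*<1/8$, then $w_p^2/p\to0$ and $\Lambda\le C$, so (9) gives $\|v\|^2\ge c\Lambda$. On the analytic scale, (8) and (10) give, for every $d^*$,
$$\|v\|^2\ge c. \tag{11}$$

*Step 3: the first component when $d^*\ge1/8$.* Now $\kappa=2d^*$. Since $g_0/g_1$ has a bounded derivative,
$$u=c_*\,\zeta e^{d^*\zeta}+\widetilde u,\qquad|\widetilde u|+\lambda|\widetilde u'|\le C\lambda^{-\kappa},$$
where $c\le c_*\le C$. As in Step 1, $\widetilde u_j=O(j^{\kappa-1})$.

The autocovariance formula for fractional noise (Hosking, 1981) is
$$\int e^{d\zeta}\cos j\lambda\,d\lambda=\Gamma(1-2d)\sin(\pi d)\,\frac{\Gamma(j+d)}{\Gamma(j+1-d)},\qquad0<d<\tfrac12 .$$
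Differentiating in $d$ and using Stirling's formula gives, uniformly,
$$u_j=A\,j^{\kappa-1}\{\log j+O(1)\},\qquad A=\frac4\pi c_*\Gamma(1-2d^*)\sin(\pi d^*). \tag{12}$$
Thus $u_j\ge cw_j/j$ for all $j$ beyond a fixed $j_0$.

In the numerator of $\chi$, the terms $j\le j_0$ contribute $O(p^{-3})$. The other terms are positive and sum to at least $cw_p/p$. So $\chi>0$, and (5) gives $v_j\ge u_j/2$ for $j_0<j\le p$. Hence $\|v\|^2\ge c\Lambda$. Together with Steps 1 and 2 this proves $\sigma_n\asymp r_n$.

*Step 4: constants.* Cases 2 and 3, including $q_n\to0$, follow from (9) and (12).

In Case 1, insert (12) in (8) and treat the sums as Riemann sums in $y=j/p$. The bounds of Step 1 justify dominated convergence, so
$$\|v\|_\mu^2\sim\frac\pi2A^2p^{2\kappa-1}\log^2p\;\Bigg\{\int_0^\infty t(y)y^{2\kappa-2}dy+\frac{\big(\int_0^\infty(1-t(y))y^{\kappa-2}dy\big)^2}{\int_0^\infty(1-t(y))y^{-2}dy}\Bigg\}. \tag{13}$$

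On the analytic scale $t(y)=1\{y<1\}$. The expression in braces is then $(2\kappa-1)^{-1}+(1-\kappa)^{-2}=G$, and $q_n\to0$ by (10).

On the Sobolev scale $t(y)=(1+y^{2s})^{-1}$. The identity
$$\int_0^\infty\frac{y^{m-1}}{1+y^{2s}}\,dy=\frac\pi{2s\sin(\pi m/(2s))},\qquad 0<m<2s,$$
shows that the expression in braces is $G/(1-\nu)$.

It remains to find the limit of $q_n$. Write
$$N(\mu)=\|v\|_\mu^2=\sup_{\phi\in\mathbb H}\Big\{2\int u\phi-\|\phi\|^2-\mu J(\phi)\Big\}.$$
Taking $\phi=v$ gives $N(y\mu)\ge N(\mu)-(y-1)\mu J(v)$ for all $y>0$. By (13), $N(y\mu)/N(\mu)\to y^{-\nu}$. Letting $y\to1$ from each side gives $\mu J(v)/N(\mu)\to\nu$. Thus $\|v\|^2\sim(1-\nu)N(\mu)$ and $q_n\to\nu/(1-\nu)$. The formula for $n\sigma_n^2=2\pi\|v\|^2$ follows on both scales. ∎

### A.3 Proof of Theorem 1 and Corollary 1

The first lemma is deterministic. It is used for both the estimator and the lower bounds.

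**Lemma A.4.** *Let $f=f_0e^\delta$, where $\delta\in\mathbb H$ and $\|\delta\|_\mu\le L_n\sqrt{p/n}$. For large $n$, $f$ satisfies (A.4) with $2K$ in place of $K$, and*
$$\boldsymbol\eta_1(f)-\boldsymbol\eta_1=\langle\mathbf v,\delta\rangle+O(L_ne_nr_n),\qquad\|\mathbf v(f)-\mathbf v\|_\mu\le L_ne_n .$$

*Proof.* By Lemma A.1, $|\delta|\le\theta\ell$ with $\theta=L_np/\sqrt n$. The memory parameter of $f$ is $d_0+O(\theta)$.

Fix a small $\iota<1/(2K)$ and let $\mathbb E'=\{\boldsymbol\eta\in\mathbb E:d_0-d\le1/2-\iota\}$. Outside $\mathbb E'$,
$$Q(\boldsymbol\eta;f)\ge c\int\lambda^{2\iota+\theta-1}d\lambda\ge c/\iota ,$$
with $c$ independent of $\iota$. Choose $\iota$ so that this exceeds $Q(\boldsymbol\eta_1;f_0)+1+\operatorname{diam}(\mathbb E)^2$.

On $\mathbb E'$, the ratio $f_0/f_1$ and its first three $\boldsymbol\eta$-derivatives are bounded by $C\lambda^{2\iota-1}\ell^3$. Also $|e^\delta-1|\le\theta\ell e^{\theta\ell}$. So $Q(\cdot\,;f)-Q(\cdot\,;f_0)$ and its first two derivatives are $O(\theta)$ uniformly on $\mathbb E'$.

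By (A.4), every minimizer of $Q(\cdot\,;f)$ is therefore within $o(1)$ of $\boldsymbol\eta_1$. On a ball of fixed radius about $\boldsymbol\eta_1$, the Hessian of $Q(\cdot\,;f)$ has eigenvalues at least $1/K$. This gives uniqueness, and quadratic growth with constant $1/(2K)$ on that ball. The same growth holds on the rest of $\mathbb E'$ by uniform convergence, and outside $\mathbb E'$ by the choice of $\iota$. This proves the first assertion.

The first-order condition now gives $|\boldsymbol\eta_1(f)-\boldsymbol\eta_1|\le C\theta$, $\mathbf B(f)=\mathbf B+O(\theta)$, and
$$\boldsymbol\eta_1(f)-\boldsymbol\eta_1=\{\mathbf I+O(\theta)\}\int\mathbf u\,(e^\delta-1).$$
Splitting the integral at $1/p$ and using (6),
$$\Big|\int\mathbf u\,(e^\delta-1-\delta)\Big|\le C\theta^2\int_0^{1/p}w\ell^2e^{\theta\ell}+Cw_p\|\delta\|^2\le L_n\frac{w_pp}n\le L_ne_nr_n .$$
Moreover $\int\mathbf u\delta=\langle\mathbf v,\delta\rangle$, and $\theta|\langle\mathbf v,\delta\rangle|\le L_ne_nr_n$ by (9). This proves the expansion.

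Finally, $|\mathbf u(f)-\mathbf u|\le C\theta w\ell e^{C\theta\ell}$. For $\|\phi\|_\mu\le1$, Lemma A.1 gives
$$|\langle\mathbf v(f)-\mathbf v,\phi\rangle|=\Big|\int(\mathbf u(f)-\mathbf u)\phi\Big|\le L_n\theta\sqrt p\le L_ne_n .\qquad∎$$

**Lemma A.5.** *With probability tending to one, $\widehat\phi$ exists and is unique, and $\widehat\delta=\widehat\phi-\log f_0$ satisfies $\|\widehat\delta\|_\mu\le L_n\sqrt{p/n}$ and*
$$\sup_{\|\phi\|_\mu\le1}\big|\langle\widehat\delta,\phi\rangle-Z(\phi)+\mu J(\log f_0,\phi)\big|\le L_ne_nn^{-1/2}.$$

*Proof.* Let $\{\varphi_k\}$ be an orthonormal basis of $\mathbb H$. By Lemma A.1, on $[\lambda_*,\pi]$,
$$\sum_k\varphi_k(\lambda)^2=\sup_{\|\phi\|_\mu\le1}\phi(\lambda)^2\le L_np .$$
Lemma A.3(b) then gives
$$E\sum_kZ(\varphi_k)^2\le L_np/n,\qquad E\sum_{k,l}Z(\varphi_k\varphi_l)^2\le L_np^2/n .$$
Put $S(\phi)=\int_{\lambda_*}^\pi\phi\,(I/f_0-1)$. Combine these bounds with Lemma A.3(a) and Markov's inequality. With probability tending to one, for all $\phi,\psi$ in the unit ball of $\mathbb H$,
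$$|S(\phi)-Z(\phi)|\le L_n\frac{\sqrt p}n,\qquad|S(\phi)|\le L_n\sqrt{\frac pn},\qquad|S(\phi\psi)|\le L_n\frac p{\sqrt n}. \tag{14}$$

Work on this event, and regard the criterion in (4) as a function of $\delta=\phi-\log f_0$. Its gradient at zero is $-S+\mu J(\log f_0,\cdot)$. Since $|\mu J(\log f_0,\phi)|\le K\sqrt\mu\,\|\phi\|_\mu$, this gradient has norm at most $L_n\sqrt{p/n}$.

The Hessian at $\delta$ is the bilinear form
$$\langle\phi,\psi\rangle-\int_0^{\lambda_*}\phi\psi+S(\phi\psi)+\int_{\lambda_*}^\pi\phi\psi\,\frac I{f_0}(e^{-\delta}-1).$$
Consider the ball $\|\delta\|_\mu\le p^{-1/2}n^{-1/12}$. On it, Lemma A.1, (14) and the Cauchy–Schwarz inequality bound the last three terms in operator norm by
$$L_n\big(p/\sqrt n+\sqrt p\,\|\delta\|_\mu\big)=o(1). \tag{15}$$

The criterion is thus strongly convex on this ball, and its gradient at zero is of smaller order than the radius. It therefore has a minimizer inside the ball with $\|\widehat\delta\|_\mu\le L_n\sqrt{p/n}$. By convexity this is the unique global minimizer.

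On the segment from $0$ to $\widehat\delta$, the bound (15) is at most $L_np/\sqrt n$. Integrating the Hessian along this segment and using (14) gives the last assertion. ∎

Lemmas A.4 and A.5 and the bound (9) give
$$\widehat{\boldsymbol\eta}_1-\boldsymbol\eta_1=Z(\mathbf v)-\mu J(\log f_0,\mathbf v)+O_p(L_ne_nr_n),\qquad\|\widehat{\mathbf v}-\mathbf v\|_\mu=O_p(L_ne_n). \tag{16}$$
For each component of $\mathbf v$, (6) and (9) give
$$|\mu J(\log f_0,v)|\le K\sqrt\mu\,\{\mu J(v)\}^{1/2}\le C\sqrt\gamma\,r_n . \tag{17}$$

*Part (i).* The rate follows from (16), (17) and Lemma A.3(b). By Section A.2, $\|v\|\asymp\|v\|_\mu\asymp\sqrt\Lambda\ge1$. So (16) gives $\widehat\sigma_n/\sigma_n\to1$, and Lemma A.3(c) applies to $v/\|v\|$.

*Part (ii).* If $\gamma=1/\log n$, the bias (17) is $o(r_n)$. On the analytic scale it is $o(n^{-1/2})$ by (10).

For the remaining claim we show that, for every fixed $\phi_0\in\mathbb H$,
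$$\mu J(\phi_0,v)=o(r_n)\quad\text{uniformly over }\mathcal P(K). \tag{18}$$
Split the sum defining $J(\phi_0,v)$ at a fixed index $m$. By (5), the terms $j\le m$ contribute $O(\mu w_p)$ to (18), and this is $o(r_n)$ by (6). As in (17), the other terms contribute at most $Cr_n$ times the square root of the tail beyond $m$ of the series $J(\phi_0)$. Letting $m\to\infty$ proves (18). Now take $\phi_0=\log f_0$.

*Part (iii).* On the analytic scale $p$ and $\Lambda$ are at most $L_n$. The bias and the remainder in (16) are therefore $o_p(n^{-1/2})$, and $\widehat{\boldsymbol\Xi}_n-\boldsymbol\Xi_n=o_p(1/n)$. By (11), the eigenvalues of $\boldsymbol\Xi_n$ are at least $c/n$.

Lemma A.3(c) applies to $\mathbf k_n^\top\mathbf v/\|\mathbf k_n^\top\mathbf v\|$ for every sequence of unit vectors $\mathbf k_n$. Take $\mathbf k_n$ proportional to $\boldsymbol\Xi_n^{-1/2}\mathbf k$ for fixed $\mathbf k$, and use the Cramér–Wold device.

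*Corollary 1.* By (18), $|\mu J(\log f_0,v)|\le R\mu J(v)^{1/2}+o(r_n)$. By (16),
$$\mu\,|J(\widehat v)^{1/2}-J(v)^{1/2}|\le\sqrt\mu\,\|\widehat v-v\|_\mu=o_p(r_n).$$
The result now follows from part (i). ∎

### A.4 Proof of Theorems 2 and 3

We need a sharp bound on the information in the exact Gaussian likelihood, for directions that concentrate at the origin as $n$ grows.

**Lemma A.6.** *Let $\phi_n\in\mathbb H$ satisfy $\|\phi_n\|^2=2\pi/n$ and $\|\phi_n\|_\mu\le Cn^{-1/2}$. Let $P_{n,\tau}$ be the Gaussian law of $(x_1,\dots,x_n)$ for the spectrum $f_0e^{\tau\phi_n}$. Every subsequence has a further subsequence along which, under $P_{n,0}$ and for all real $\tau$,*
$$\log\frac{dP_{n,\tau}}{dP_{n,0}}=\tau Y_n-\frac{\tau^2\mathcal I}2+o_p(1),\qquad Y_n\xrightarrow{D}N(0,\mathcal I),\qquad\text{for some }\mathcal I\in[0,1].$$

*Proof.* Put $F=|b|^2/(2\pi)$. For an even function $\psi$, let $\Sigma(\psi)$ be the $n\times n$ matrix with entries $\int_{-\pi}^\pi e^{i(t-t')\lambda}\psi F$. Put $\Sigma=\Sigma(1)$ and $T(\psi)=\Sigma^{-1/2}\Sigma(\psi)\Sigma^{-1/2}$. Then $\|T(\psi)\|_{op}\le\sup|\psi|$. We claim that
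$$\|T(\psi)\|_F^2\le\frac n\pi\|\psi\|^2+L_nn^{1/4}\sup\psi^2. \tag{19}$$

The components $\pi_1,\dots,\pi_n$ of $\Sigma^{-1/2}(e^{it\lambda})_{t=1}^n$ are orthonormal in $L^2(F\,d\lambda)$, and $T(\psi)_{jk}=\int_{-\pi}^\pi\pi_j\overline{\pi}_k\psi F$. Bessel's inequality gives
$$\|T(\psi)\|_F^2\le\int_{-\pi}^\pi\psi^2m_n,\qquad\text{where }m_n=F\sum_j|\pi_j|^2\text{ and }\int_{-\pi}^\pi m_n=n .$$
For any non-zero $P$ in the span of the $\pi_j$, the Cauchy–Schwarz inequality gives
$$\sum_j|\pi_j(\lambda)|^2\ge|P(\lambda)|^2\Big/\int_{-\pi}^\pi|P|^2F .$$
For $4n^{-3/4}\le|\lambda|\le\pi$, take $P(\omega)=\sum_th_te^{it(\omega-\lambda)}$, using the taper with $\rho=n^{-3/4}/|\lambda|$. Since $\sum h_t\ge H\ge n(1-2\rho)$, the second bound in Lemma A.2 yields
$$m_n(\lambda)\ge\frac n{2\pi}\Big(1-\frac{Cn^{-3/4}}{|\lambda|}\Big).$$
So the negative part of $m_n-n/(2\pi)$ has integral at most $L_nn^{1/4}$ over $[-\pi,\pi]$. The function $m_n-n/(2\pi)$ integrates to zero, so its positive part has the same integral. This proves (19).

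Extend $\phi_n$ evenly and put $\psi_n=\phi_n1\{|\lambda|>n^{-C_1}\}$, with $C_1$ a large constant. By Lemma A.1, $\sup|\psi_n|\le L_nn^{-1/3}$. So $T_n=T(\psi_n)$ satisfies $\|T_n\|_{op}\to0$ and $\|T_n\|_F^2\le2+o(1)$. Write
$$e^{\tau\phi_n}-1=\tau\psi_n+(e^{\tau\psi_n}-1-\tau\psi_n)+(e^{\tau\phi_n}-1)1\{|\lambda|\le n^{-C_1}\}.$$
By (19), the image under $T$ of the second term has Frobenius norm $o(1)$.

For the third term, note that a trigonometric polynomial with $n$ terms has at most a fraction $1/\pi$ of its squared $L^2(-\pi,\pi)$ norm on $|\lambda|\le1/n$. Since $F\ge n^{-C}$ elsewhere, $\|\Sigma^{-1}\|_{op}\le n^C$. The image of the third term therefore has Frobenius norm at most
$$Cn^{C+1}\int_0^{n^{-C_1}}\lambda^{1/K-1}d\lambda,$$
which is $o(1)$ if $C_1$ is large enough.

Under $P_{n,\tau}$, the vector $\xi=\Sigma^{-1/2}(x_1,\dots,x_n)^\top$ thus has covariance $\mathbf I+M$, where $\|M-\tau T_n\|_F\to0$. Under $P_{n,0}$ it is standard normal. Since $\|M\|_{op}\to0$ and $\|M\|_F=O(1)$, the log-likelihood ratio is
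$$-\tfrac12\log\det(\mathbf I+M)+\tfrac12\xi^\top\{\mathbf I-(\mathbf I+M)^{-1}\}\xi=\tfrac\tau2(\xi^\top T_n\xi-\operatorname{tr}T_n)-\tfrac{\tau^2}4\|T_n\|_F^2+o_p(1).$$
Choose a subsequence along which $\|T_n\|_F^2/2\to\mathcal I\le1$. The variable $Y_n=(\xi^\top T_n\xi-\operatorname{tr}T_n)/2$ is a sum of independent centred $\chi^2_1$ variables with uniformly small weights. Hence it converges to $N(0,\mathcal I)$. ∎

Giving the statistician an additional independent $N(\tau\sqrt{1-\mathcal I},1)$ observation can only make the problem easier. In proving lower bounds we may therefore pass to subsequences and assume that $\mathcal I=1$.

*The neighbourhoods.* For $f\in\mathcal N_n(R)$ we have $\|\log f-\log f_0\|_\mu\le L_nn^{-1/2}$. By Lemmas A.1 and A.4, for large $n$,
$$\mathcal N_n(R)\subset\mathcal P(2K+R),\qquad\sup_{f\in\mathcal N_n(R)}\|\mathbf v(f)-\mathbf v\|_\mu\to0 . \tag{20}$$
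In particular $\sigma_n(f)/\sigma_n\to1$ and $q_n(f)-q_n\to0$ uniformly on $\mathcal N_n(R)$.

*The least favourable family.* Take $\phi_n=\sqrt{2\pi/n}\;v/\|v\|$ and $f_\tau=f_0e^{\tau\phi_n}$. Since $q_n$ is bounded, Lemma A.6 applies. We have $\|\tau\phi_n\|^2=2\pi\tau^2/n$, and by Lemma A.4,
$$J(\tau\phi_n)=\frac{2\pi\tau^2q_n}\gamma,\qquad d_1(f_\tau)-d_1(f_0)=\tau(1+q_n)\sigma_n+o(\sigma_n). \tag{21}$$

**Proof of Theorem 2.** Here $q_n\to0$ by Proposition 1. By (21), for each fixed $\tau$, $f_\tau$ lies in $\mathcal N_n(R)$ for large $n$, and $\{d_1(f_\tau)-d_1(f_0)\}/\sigma_n\to\tau$.

We apply the Hájek–Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). Given this convergence and the expansion in Lemma A.6 with $\mathcal I=1$, it states that every estimator satisfies
$$\sup_{\mathcal T\subset\mathbb R\text{ finite}}\ \liminf_n\ \max_{\tau\in\mathcal T}E_{n,\tau}W\Big(\frac{\widetilde d-d_1(f_\tau)}{\sigma_n}\Big)\ge\int_{-\infty}^\infty W\,d\Phi .$$
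This is the lower bound.

For attainment, the first inequality in (17) bounds the bias at $f$ by $Cq_n(f)^{1/2}\sigma_n(f)$. By (20), this is $o(\sigma_n)$ uniformly on $\mathcal N_n(R)$. Theorem 1(i) then shows that $(\widehat d_1-d_1(f))/\sigma_n$ is asymptotically standard normal uniformly on $\mathcal N_n(R)$.

For $\mathbf k^\top\boldsymbol\eta_1$, replace $v$ by $\mathbf k^\top\mathbf v$. By (10) and (11), again $q_n\to0$ and $\sigma_n\ge cn^{-1/2}$, while all remainders are $o(n^{-1/2})$. The same argument applies, with Theorem 1(iii) giving attainment. ∎

**Proof of Theorem 3.** Here $q_n\to q=\nu/(1-\nu)$. In terms of $q$, $\gamma=\pi z^2q/(2R^2)$ and $\Delta_n=z(1+q)\sigma_n$.

(i) The level follows from (20) and Corollary 1 with $\phi_0=\log f_0$. The allowance for bias is
$$R\mu J(v)^{1/2}=R\{\gamma q_n/(2\pi)\}^{1/2}\sigma_n=(zq/2+o(1))\,\sigma_n .$$
By (18) and (20), the actual bias obeys the same bound on $\mathcal N_n(R)$. Theorem 1(i) therefore gives, uniformly,
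$$\frac{d_1(f)-\underline d}{\sigma_n}\le Z_n+zq+z_\alpha+o_p(1),\qquad Z_n\xrightarrow{D}N(0,1).$$
Since $\Delta_n/\sigma_n=z_{\alpha'}+zq+z_\alpha$, the claim follows.

(ii) Choose $x<x'<1$ and put $\tau=x'z/2$. By (21), $J(\tau\phi_n)\to x'^2R^2$, so $f_\tau$ and $f_{-\tau}$ lie in $\mathcal N_n(R)$ for large $n$. Also
$$d_1(f_\tau)-d_1(f_{-\tau})\sim x'\Delta_n . \tag{22}$$
Let $A_n=\{\widetilde d>d_1(f_{-\tau})\}$. The level condition gives $P_{n,-\tau}(A_n)\le\alpha+o(1)$.

By Lemma A.6, testing $P_{n,-\tau}$ against $P_{n,\tau}$ is asymptotically no easier than testing $N(-\tau,1)$ against $N(\tau,1)$. The Neyman–Pearson lemma gives
$$\limsup_nP_{n,\tau}(A_n)\le\Phi(x'z-z_\alpha)<1-\alpha'.$$
By (22), $\{d_1(f_\tau)-\widetilde d\le x\Delta_n\}\subset A_n$ for large $n$. This proves (ii).

(iii) Use the same two points, and select the one whose $d_1$ is nearer to $\widetilde d$. By (22), an error requires $|\widetilde d-d_1(f)|\ge x\Delta_n/2$ for large $n$. The two error probabilities of any test sum to at least $2\Phi(-\tau)-o(1)$, and $\tau<z/2$. This proves the bound.

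Finally, $\Delta_n\asymp r_n\asymp n^{-1/2+(4d^*-1)/(4s)}\log n$, and Theorem 1(i) shows that $\widehat d_1$ attains this rate. ∎
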